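\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ISK}{\mathrm{ISK}_4}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{\bf Maximum weight stable sets in $\ISK$-free graphs\\ in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $\ISK$-\textit{free} if none of its induced subgraphs is a subdivision of $K_4$.
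Milani\v{c}, Penev and Trotignon gave a polynomial-time algorithm for the maximum weight stable set problem in $\{\ISK,\textup{wheel}\}$-free graphs, and noted that its complexity is unknown when wheels are allowed.
We solve the problem in time $n^{O(\log^2 n)}$ for all $\ISK$-free graphs.
In particular, it is not NP-hard in this class unless every problem in NP can be solved in quasi-polynomial time.
Along the way, we show that every $\{\ISK,\textup{prism},K_{3,3}\}$-free graph has a balanced separator formed by two closed neighborhoods, although such graphs can have treewidth $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
A graph $G$ \textit{contains} a graph $H$ if some induced subgraph of $G$ is isomorphic to $H$, and $G$ is $\mathcal H$-\textit{free} if it contains no member of the family $\mathcal H$.
A set of vertices is \textit{stable} if no two of its members are adjacent.
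The \textit{maximum weight stable set problem} (MWSS) asks for a stable set of largest total weight in a graph with integer vertex weights.

An $\ISK$ is a subdivision of $K_4$.
Classes that exclude the induced subdivisions of a fixed graph were brought to attention by a conjecture of Scott~\cite{Scott} on their chromatic number, which fails in general~\cite{Pawlik} but holds for $K_4$.
The systematic study of $\ISK$-free graphs began with L\'ev\^eque, Maffray and Trotignon~\cite{LMT}, who conjectured that these graphs are $4$-colorable.
Le~\cite{Le} and Chen et al.~\cite{Chen} proved the bounds $24$ and $8$.
Chudnovsky et al.~\cite{CLSSTV} settled the triangle-free case.
Recently, following work of Liu, Sun and Wang~\cite{LSW}, Cui and Lan~\cite{CuiLan} settled the diamond-free case.
The last three papers all rest on the fact that the closed neighborhood of the center of a well-chosen wheel is a cutset.
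Here a \textit{wheel} is an induced cycle of length at least four together with a vertex that has at least three neighbors on it.

Cutsets of this kind already occur in the decomposition theorem of~\cite{LMT}, whose authors point out that they are hard to use in algorithms.
They disappear when wheels are excluded, and Milani\v{c}, Penev and Trotignon~\cite{MPT} solved MWSS in time $O(n^7)$ for $\{\ISK,\textup{wheel}\}$-free graphs.
They observed that neither a polynomial-time algorithm nor a hardness proof was known for the whole class.

\begin{problem}[\cite{MPT}]\label{prob}
What is the complexity of the maximum weight stable set problem in $\ISK$-free graphs?
\end{problem}

Among complete graphs, $K_4$ is the only undecided case.
Graphs with no induced subdivision of $K_3$ are forests.
For $t\ge5$, those with no induced subdivision of $K_t$ include all planar graphs, where MWSS is NP-hard.

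A \textit{prism} is formed by two disjoint triangles and three disjoint paths joining them, with no further edges.
The results of~\cite{LMT} reduce Problem~\ref{prob} to the \textit{core class} $\cC$ of $\{\ISK,\textup{prism},K_{3,3}\}$-free graphs.
Graphs in $\cC$ exclude a large grid as an induced minor (see~\cite{AAKST}).
Hence they admit the $2^{\tilde O(n^{2/3})}$-time algorithm of Korhonen and Lokshtanov~\cite{KL} and the quasi-polynomial approximation scheme of Bonnet and Chang~\cite{BCqptas}.
To our knowledge, no faster exact algorithm was known.
Excluding a grid is not enough for an efficient exact algorithm, since Bonnet and Chang~\cite{BC} proved that the problem is NP-hard for graphs with no $5\times5$ grid as an induced minor.
Czy\.zewska, Masa\v{r}\'ik, Pilipczuk and Rz\k{a}\.zewski~\cite{CMPR} showed that it can be NP-hard even when every graph in the class has a balanced separator dominated by boundedly many vertices.

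Our main result answers Problem~\ref{prob} up to quasi-polynomial time.

\begin{theorem}\label{thm:main}
A maximum weight stable set of an $n$-vertex $\ISK$-free graph can be found in time $n^{O(\log^2 n)}$.
\end{theorem}

Thus the problem is not NP-hard unless every problem in NP can be solved in quasi-polynomial time.
We do not know whether it can be solved in polynomial time.
The proof begins with the following structural statement.

\begin{theorem}\label{thm:two-stars}
Every nonempty graph $H\in\cC$ has vertices $y_0,y_1$, possibly equal, such that each component of $H-(N[y_0]\cup N[y_1])$ has at most $\frac34|V(H)|$ vertices.
\end{theorem}

Long cycles show that one vertex does not suffice.
Nor can the neighborhoods be replaced by small sets in a way that would bound the treewidth.

\begin{theorem}\label{thm:treewidth}
For all integers $g\ge5$ and $m\ge1$, there is a graph in $\cC$ with $O(gm^2)$ vertices, girth at least $g$ and treewidth at least $m$.
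\end{theorem}

There are three steps in the proof of Theorem~\ref{thm:main}.
The first is Theorem~\ref{thm:two-stars}.
The second is a rigidity property of thetas (Lemma~\ref{lem:rigid}): if a vertex has a neighbor on every leg of a theta and none at its ends, then it touches every theta that agrees with this one in eleven specified vertices.
The third uses these two facts to show that the usual branching on a vertex breaks a graph of $\cC$ into smaller components after only $O(\log n)$ vertices have been put into the stable set (Theorem~\ref{thm:depth}).

Bounding the number of such choices is the approach of Gartland and Lokshtanov~\cite{GL} and of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR} for $P_t$-free graphs.
Our counting argument on a binary tree is modeled on Littlestone's mistake trees~\cite{Littlestone}.

\section{Preliminaries and the proof outline}

We identify a set of vertices with the subgraph that it induces.
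For such a set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and put $N[X]=X\cup N(X)$.
A vertex \textit{touches} $X$ if it has a neighbor in $X$.
Two sets are \textit{anticomplete} if they are disjoint and no edge joins them.
The interior of a path $P$ is denoted by $P^*$.
An \textit{induced cycle} may be a triangle.

A \textit{theta} consists of two nonadjacent vertices $a,t$, its \textit{ends}, and three pairwise anticomplete nonempty induced paths avoiding $a$ and $t$, its \textit{legs}.
On each leg, the only neighbor of $a$ is the first vertex and the only neighbor of $t$ is the last vertex.

A \textit{clique cutset} is a clique, possibly empty, whose removal leaves a disconnected graph.
A \textit{proper $2$-cutset} is a nonadjacent pair $\{a,b\}$ such that the other vertices can be partitioned into nonempty anticomplete sets $X,Y$, where neither $X\cup\{a,b\}$ nor $Y\cup\{a,b\}$ induces an $a$--$b$ path.
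\textit{Rich squares} are defined in~\cite{LMT}.
We only need the fact that a rich square becomes a disjoint union of paths when four suitable vertices are deleted.

The following known results will be used.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} An $\ISK$-free graph containing $K_{3,3}$ is complete bipartite, is complete tripartite, or has a clique cutset \cite[Lemma~3.3]{LMT}.
\item\label{L2} An $\ISK$-free graph containing a prism is a line graph, is a rich square, or has a clique cutset or a proper $2$-cutset \cite[Lemma~7.2]{LMT}.
\item\label{L3} Line graphs can be recognized, and MWSS can be solved on them, in polynomial time \cite{Roussopoulos,Edmonds}.
\item\label{L4} Every $K_4$-free graph on nine vertices has a stable set of size three, since the Ramsey number $R(3,4)$ is $9$.
\end{enumerate}

\subsection*{Proof outline}

Section~\ref{sec:cycles} describes how connected sets attach to an induced cycle.
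Section~\ref{sec:stars} proves Theorem~\ref{thm:two-stars}, and Section~\ref{sec:thetas} proves the rigidity of thetas.
Section~\ref{sec:pairs} sets up the branching and shows how to separate two vertices that are not joined by many anticomplete paths.
Section~\ref{sec:depth} proves the logarithmic bound, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.
Theorem~\ref{thm:treewidth} is proved in Section~\ref{sec:treewidth}.
In Sections~\ref{sec:cycles}--\ref{sec:depth}, every graph belongs to $\cC$.

\section{Attachments to induced cycles}\label{sec:cycles}

The first two lemmas are standard; compare the confluences of~\cite{Le} and the linked vertices of~\cite{CLSSTV,CuiLan}.

\begin{lemma}\label{lem:three}
Let $Y$ be a minimal connected set containing vertices $x_1,x_2,x_3$, not necessarily distinct.
Then $Y$ induces one of the following, where paths may have length zero:
\begin{enumerate}[label=(\roman*)]
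\item a tree formed by three paths from a common vertex to $x_1,x_2,x_3$;
\item a triangle together with three disjoint paths from its vertices to $x_1,x_2,x_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a shortest $x_1$--$x_2$ path in $Y$.
If $x_3\in P$, then $Y=P$ and (i) holds.
Otherwise, let $Q$ be a shortest path in $Y\sm P$ from $x_3$ to a vertex $q$ that touches $P$.
Then $Y=P\cup Q$.
By minimality, no vertex of $P$ lies strictly between two neighbors of $q$.
So $q$ has one neighbor in $P$, giving (i), or two adjacent neighbors, giving (ii).
\end{proof}

\begin{lemma}\label{lem:tripod}
Let $C$ be an induced cycle and let $X$ be a connected set disjoint from $C$.
Then the edges between $X$ and $C$ are not exactly three edges with distinct ends in $C$.
In particular, no vertex outside $C$ has exactly three neighbors in $C$.
\end{lemma}

\begin{proof}
Suppose that these edges are $x_1c_1,x_2c_2,x_3c_3$, with the $c_i\in C$ distinct.
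Let $Y\subseteq X$ be a minimal connected set containing $x_1,x_2,x_3$.
If $Y$ is a tree, then $C\cup Y$ is an $\ISK$.
So $Y$ is as in Lemma~\ref{lem:three}(ii).
If $C$ is a triangle, then $C\cup Y$ is a prism.
Otherwise, one of the three arcs into which $c_1,c_2,c_3$ divide $C$ has nonempty interior, and deleting this interior from $C\cup Y$ leaves an $\ISK$.
\end{proof}

A \textit{jump} over an induced cycle $C$ is an induced path $Q$, disjoint from $C$, such that there are exactly two edges between $Q$ and $C$, one at each end of $Q$, and these edges have distinct ends in $C$.
The path $Q$ may be a single vertex.
The two ends in $C$ are the \textit{feet} of the jump.
Two jumps \textit{cross} if their four feet are distinct and alternate around $C$.

\begin{lemma}\label{lem:jump}
Let $C$ be an induced cycle, and let $Q=q_1\cdots q_r$, with $r\ge2$, be an induced path disjoint from $C$ such that $Q^*$ is anticomplete to $C$.
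Suppose that each of $q_1,q_r$ has one or two neighbors in $C$, and that these two sets of neighbors lie in disjoint subpaths of $C$.
Then $Q$ is a jump.
\end{lemma}

\begin{proof}
If not, then by Lemma~\ref{lem:tripod} both ends of $Q$ have two neighbors in $C$.
If both pairs are adjacent, then $C\cup Q$ is a prism.
So we may assume that the neighbors of $q_1$ are nonadjacent.
One arc of $C$ between them contains both neighbors of $q_r$.
This arc and $q_1$ form an induced cycle, and the edges from $Q\sm\{q_1\}$ to this cycle contradict Lemma~\ref{lem:tripod}.
\end{proof}

\begin{lemma}\label{lem:cross}
No two jumps over an induced cycle cross.
\end{lemma}

\begin{proof}
Suppose that $Q$ and $Q'$ are crossing jumps over $C$.
They are not anticomplete, since otherwise $C\cup Q\cup Q'$ is an $\ISK$.
As their feet are distinct, no end of either one lies on the other.
Choose $v\in Q'\cap N[Q]$.
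If $Q'$ has at least two vertices, then it has a subpath containing $v$ and exactly one end of $Q'$, and the union of this subpath with $Q$ contradicts Lemma~\ref{lem:tripod}.
By symmetry, $Q$ and $Q'$ are therefore single adjacent vertices.
If $C$ has length four, then $C\cup Q\cup Q'$ is $K_{3,3}$.
Otherwise, some arc between consecutive feet has nonempty interior.
Deleting this interior leaves a subdivision of $K_{3,3}$ minus an edge, which is an $\ISK$.
\end{proof}

\section{Separation by two stars}\label{sec:stars}

Let $s,t$ be vertices of a graph $H$, possibly equal.
An \textit{$(s,t)$-piece} of $H$ is a component $K$ of $H-(N[s]\cup N[t])$.
It is \textit{anchored} if $H$ has an induced $s$--$t$ path whose interior is anticomplete to $N[K]$.
If $s$ and $t$ are equal or adjacent, then every $(s,t)$-piece is anchored.

\begin{lemma}\label{lem:split}
Let $K$ be an anchored $(s,t)$-piece of $H$ with $N(K)\ne\emptyset$.
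Then there is a vertex $w\in N[K]$ such that every component $K'$ of $K\sm N[w]$ is an anchored $(x,w)$-piece of $H$ for some $x\in\{s,t,w\}$.
Moreover, we may take $x=s$ whenever $K'$ has a neighbor in $N(s)\sm N[w]$.
\end{lemma}

Since $w\in N[K]$, each such $K'$ is a proper subset of $K$.

\begin{proof}
If $s=t$ or $N(K)\cap N(t)=\emptyset$, choose any $w\in N(K)$.
Then $w$ is adjacent to $s$, and $x=s$ works for every $K'$.
If $N(K)\cap N(s)=\emptyset$, then any $w\in N(K)$ works with $x=t$, and the last assertion is vacuous.
So assume that $s\ne t$ and that $N(K)$ meets both $N(s)$ and $N(t)$.

Put $W=N[K]$, and note that $s,t\notin W$.
Let $R$ be an induced $s$--$t$ path with $R^*$ anticomplete to $W$.
Let $P=p_0\cdots p_k$ be a shortest path from $p_0=s$ to $p_k=t$ subject to $\emptyset\ne P^*\subseteq W$.
Then $C=P\cup R$ is an induced cycle.
The neighbors in $C$ of a vertex of $W\sm P$ lie among three consecutive vertices of $P$.
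By Lemma~\ref{lem:tripod}, there are at most two of them.

For $0<i<k$, put $P_i^-=\{p_0,\dots,p_{i-1}\}$ and $P_i^+=\{p_{i+1},\dots,p_k\}$.
Call $i$ \textit{bridged} if some connected subset of $W\sm P$ has neighbors in both $P_i^-$ and $P_i^+$ and is anticomplete to $p_i$.
A minimal such subset is an induced path.
It is a jump over $C$ with one foot in $P_i^-$ and one in $P_i^+$: this is clear if it has one vertex, and follows from Lemma~\ref{lem:jump} otherwise.

\begin{claim}\label{clm:unbridged}
Some index $i$ with $0<i<k$ is not bridged.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:unbridged}]
Suppose that all are bridged.
Choose a jump $Q\subseteq W$ with feet $p_a,p_b$ and with $b-a$ maximum.
If $b<k$, then some jump in $W$ has feet $p_{a'},p_{b'}$ with $a'<b<b'$.
Maximality gives $a<a'$, contrary to Lemma~\ref{lem:cross}.
Hence $b=k$, and similarly $a=0$.
Thus $Q$ has feet $s,t$ and is anticomplete to $P^*$.

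The neighbors of $s$ in $Q$ and in $P^*$ both belong to $N(K)$.
As $K$ is connected, there is a path $Z\subseteq K\sm(P\cup Q)$ whose first vertex touches $Q$ and whose last vertex $z$ is its only vertex touching $P^*$.
The path $Z$ is anticomplete to $R$.
If $z$ has one neighbor in $P^*$, then $Q\cup Z$ contradicts Lemma~\ref{lem:tripod}.
So $z$ has two.
Then $k\ge3$, and the choice of $P$ implies that $Q$ has at least two vertices.
Hence $Q$ has a subpath $Q'$ that contains a neighbor of $Z$ and exactly one end of $Q$.
Now $Q'\cup Z$ contradicts Lemma~\ref{lem:tripod}.
\end{proof}

Let $i$ be an index that is not bridged, and put $w=p_i$.
Let $K'$ be a component of $K\sm N[w]$, so that $N(K')\subseteq N(K)\cup N(w)$.
If $N(K')\subseteq N(w)$, take $x=w$.
Otherwise $K'$ has a neighbor in $N(s)\sm N[w]$ or in $N(t)\sm N[w]$.
By symmetry, it suffices to show that $x=s$ works in the first case.

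The set $D=N[K']\sm N(w)$ is a connected subset of $W$, is anticomplete to $w$, and contains a neighbor of $s$.
It is anticomplete to $P_i^+$, since otherwise a subpath of $D$ would bridge $i$.
In particular, $D$ contains no neighbor of $t$.
Thus $N(K')\subseteq N(s)\cup N(w)$, and $K'$ is an $(s,w)$-piece.
If $i=1$, it is anchored because $s$ and $w$ are adjacent.

Let $i\ge2$.
We show that the induced $s$--$w$ path of $C$ with interior $R^*\cup P_i^+$ anchors $K'$.
We already know that $R^*$ is anticomplete to $N[K']$ and that $P_i^+$ is anticomplete to $D$.
The latter also gives $N(K')\cap P_i^+=\emptyset$.
It remains to exclude a vertex $v\in N(K')\cap N(w)$ that touches $P_i^+$.
Such a vertex is not $p_{i-1}$, so it lies in $W\sm P$.
Its neighbors in $C$ are then $w$ and one vertex of $P_i^+$.
Take a shortest path from $v$ to a vertex touching $P_i^-$, with all vertices other than $v$ in $D\sm P$.
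Its interior is anticomplete to $C$, and the neighbors in $C$ of its last vertex lie in $P_i^-$.
By Lemma~\ref{lem:jump} it is a jump, although $v$ has two neighbors in $C$.
This contradiction completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two-stars}]
Put $h=|V(H)|$, and let $v$ be a vertex in a largest component of $H$.
We may assume that $H-N[v]$ has a component with more than $h/2$ vertices.
This is an anchored $(v,v)$-piece with nonempty neighborhood.
Among all anchored pieces with more than $h/2$ vertices and nonempty neighborhood, choose a smallest one $K$, say an $(s,t)$-piece.
Let $w$ be given by Lemma~\ref{lem:split}.
Every component of $K\sm N[w]$ has at most $h/2$ vertices, and is an $(s,w)$-piece or a $(t,w)$-piece.

By symmetry, we may assume that the union $U$ of $K\cap N[w]$ and those components that are $(s,w)$-pieces has more than $h/4$ vertices.
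Each $(s,w)$-piece of $H$ is either one of these components or disjoint from $U$.
Hence $y_0=s$ and $y_1=w$ are as required.
\end{proof}

\begin{corollary}\label{cor:tiny}
For every $\eta>0$ there is a constant $b(\eta)$ such that every $H\in\cC$ has a set $X$ of at most $b(\eta)$ vertices for which each component of $H-N[X]$ has at most $\eta|V(H)|$ vertices.
\end{corollary}

\begin{proof}
Start with $X=\emptyset$.
In one round, apply Theorem~\ref{thm:two-stars} to each component of $H-N[X]$ with more than $\eta|V(H)|$ vertices, and add the resulting vertices to $X$.
A round adds at most $2/\eta$ vertices, and $\lceil\log_{4/3}(1/\eta)\rceil$ rounds suffice.
\end{proof}

\section{Rigidity of thetas}\label{sec:thetas}

The \textit{signature} of a theta lists its two ends and then, for each leg in turn, its first, second and last vertices.
If a leg has only one vertex, that vertex is listed three times.
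An $n$-vertex graph has at most $n^{11}$ signatures.

\begin{lemma}\label{lem:rigid}
Let two thetas with ends $a,t$ have the same signature, and let their legs be $P_1,P_2,P_3$ and $Q_1,Q_2,Q_3$, respectively.
Let $s$ be a vertex outside both thetas that is nonadjacent to $a$ and $t$.
If $s$ touches each of $P_1,P_2,P_3$, then $s$ touches $Q_1\cup Q_2\cup Q_3$.
\end{lemma}

\begin{proof}
Suppose not.
Then $s$ is adjacent to no vertex of the signature, so each $P_i$ has at least four vertices.
Let $e_i$ and $x_i$ be the common first and second vertices of $P_i$ and $Q_i$.
Let $P_i'$ be the subpath of $P_i$ from $x_i$ to the first neighbor of $s$, and put $Q_i'=Q_i\sm\{e_i\}$.
Define
\[
S=\{s\}\cup P_1'\cup P_2'\cup P_3',\qquad
T=\{t\}\cup Q_1'\cup Q_2'\cup Q_3',\qquad
U=S\cup T.
\]
Each of $S,T$ induces a subdivision of $K_{1,3}$ with leaves $x_1,x_2,x_3$.
The vertex $s$ is anticomplete to $T$, and $t$ is anticomplete to $S$.
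Also $a$ is anticomplete to $U$, and $x_i$ is the only neighbor of $e_i$ in $U$.

Let $Y$ be a smallest connected subset of $U$ containing $x_1,x_2,x_3$.
Outcome (ii) of Lemma~\ref{lem:three} would make $Y\cup\{a,e_1,e_2,e_3\}$ an $\ISK$.
Hence every such smallest set induces a tree.
Let $w$ be the common end of the three paths forming $Y$.
Then $Y\cup\{a,e_1,e_2,e_3\}$ is a theta with ends $a,w$ and legs $L_1,L_2,L_3$, where $e_i\in L_i$.
For $\{i,j,l\}=\{1,2,3\}$, let $C_{ij}$ be the induced cycle on $\{a,w\}\cup L_i\cup L_j$.
The leg $L_l$ is a jump over $C_{ij}$ with feet $a,w$.

\begin{claim}\label{clm:narrow}
Every $z\in U\sm Y$ has at most two neighbors in each $C_{ij}$ and touches at most one of $L_1,L_2,L_3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:narrow}]
The neighbors of $z$ in $C_{ij}$ lie on the $x_i$--$x_j$ path of $Y$.
By Lemma~\ref{lem:tripod}, there are not exactly three of them.
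Suppose that there are at least four.
Then one of them, say $v$, is different from $w$ and lies strictly between the two outermost ones.
The vertex $v$ has degree two in $Y$ and is none of $x_1,x_2,x_3$.
The set $(Y\cup\{z\})\sm\{v\}$ is connected, has $|Y|$ vertices, and induces at least $|Y|$ edges.
This is impossible, since it must be a tree.

So $z$ has at most two neighbors in $C_{ij}$.
If it touched both $L_i$ and $L_j$, it would be a jump crossing $L_l$, contrary to Lemma~\ref{lem:cross}.
\end{proof}

\begin{claim}\label{clm:median}
For $i\ne j$, every induced $x_i$--$x_j$ path in $U$ contains $w$ or contains at least two neighbors of $w$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:median}]
Suppose that some such path contains at most one neighbor of $w$ and does not contain $w$.
It runs from $L_i$ to $L_j$, so it has a subpath $Q=q_1\cdots q_r$ disjoint from $Y$ with neighbors in two different legs.
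Choose $Q$ shortest.
By Claim~\ref{clm:narrow} we have $r\ge2$.
After renumbering, $q_1$ touches only the leg $L_1$, the vertex $q_r$ touches only $L_2$, and no vertex of $Q^*$ touches a leg.
We consider attachments to $C_{12}$.

If $Q$ has no neighbor of $w$, then by Lemma~\ref{lem:jump} it is a jump, and it crosses $L_3$.
So $w$ has a unique neighbor $q_h$ in $Q$.
If $h\in\{1,r\}$, then $q_h$ has two neighbors in $C_{12}$, contrary to Lemma~\ref{lem:jump}.
Otherwise, Lemma~\ref{lem:jump} applied to $q_1\cdots q_h$ and to $q_h\cdots q_r$ shows that each of $q_1,q_r$ has exactly one neighbor in $C_{12}$.
Then $Q$ contradicts Lemma~\ref{lem:tripod}.
\end{proof}

If $w=s$, the $x_1$--$x_2$ path of $T$ contradicts Claim~\ref{clm:median}.
If $w=t$, the $x_1$--$x_2$ path of $S$ does.
If $w\in P_l'$, then the path of $S$ between the other two leaves avoids $w$, and $s$ is the only possible neighbor of $w$ on it.
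This again contradicts Claim~\ref{clm:median}, and the same argument applies to $T$ if $w\in Q_l'$.
Since $w\in U$, no case remains.
\end{proof}

\section{Separating two vertices by branching}\label{sec:pairs}

In this section and the next, $G\in\cC$ is a fixed graph with $n\ge2$ vertices, and $\ell=\lfloor\log_2n\rfloor+1$.

A nonempty family $\cP$ of subsets of $V(G)$ is \textit{hereditary} if it is closed under taking subsets.
For such a family, define
\[
\cP^+=\{A\subseteq V(G):\text{ every nonempty }B\subseteq A\text{ has a vertex }v\text{ with }B\sm N[v]\in\cP\}.
\]
Put $\cP^{(0)}=\cP$ and $\cP^{(k+1)}=(\cP^{(k)})^+$.
To interpret this, consider branching on a vertex $v$ by either deleting $v$, or putting $v$ into the stable set and deleting $N[v]$.
A set in $\cP^{(k)}$ can be reduced to members of $\cP$ with at most $k$ steps of the second kind on any branch.

The following properties hold for hereditary families $\cA,\cP,\cQ$.
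\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\cP^+$ is hereditary and contains $\cP$. If $\cP\subseteq\cQ$, then $\cP^+\subseteq\cQ^+$.
\item\label{B2} If every $A\in\cA\sm\cP$ has a vertex $v$ with $A\sm N[v]\in\cP$, then $\cA\subseteq\cP^+$.
\item\label{B3} $\cP^{(j)}\cap\cQ^{(k)}\subseteq(\cP\cap\cQ)^{(j+k)}$.
\end{enumerate}
The first two are immediate from the definition.
The third follows by repeated use of the inclusion $\cA\cap\cP^+\subseteq(\cA\cap\cP)^+$.

Let $s,t\in A\subseteq V(G)$ be at distance at least four in $A$, where the distance may be infinite.
For $B\subseteq A$, an \textit{$(s,t)$-link of $B$} is an induced path in $B\sm(N[s]\cup N[t])$ whose first vertex touches $B\cap N(s)$ and whose last vertex touches $B\cap N(t)$.
If $B$ has no $(s,t)$-link, then no component of $B$ meets both $N[s]$ and $N[t]$.

\begin{lemma}\label{lem:pair}
Let $s,t\in A$ be at distance at least four in $A$, and suppose that $A$ does not have seven pairwise anticomplete $(s,t)$-links.
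Let $\cP$ be the family of subsets of $A$ that have no $(s,t)$-link.
Then $A\in\cP^{(7\ell)}$.
\end{lemma}

\begin{proof}
All links in this proof are $(s,t)$-links.
For $B\subseteq A$, let $F(B)$ be the set of first vertices of links of $B$, and put
\[
\cP_m=\{B\subseteq A:|F(B)|<2^m\}.
\]
These families are hereditary, $\cP_0=\cP$, and $A\in\cP_\ell$.
It therefore suffices to prove that $\cP_{m+1}\subseteq\cP_m^{(7)}$.
Let $B\in\cP_{m+1}\sm\cP_m^{(6)}$.
By~\ref{B2}, we need only find $w\in B$ with $B\sm N[w]\in\cP_m^{(6)}$.

Put $F=F(B)$ and $H=G[B\cup\{s,t\}]$, and note that $F\ne\emptyset$.
The component of $H-N[s]$ containing $t$ is an anchored $(s,s)$-piece that includes $F$.
Among all anchored $(s,z)$-pieces of $H$, with $z\in V(H)$, that contain $t$ and more than half of $F$, choose a minimal one $K$.
Since $K$ meets $F$, we have $N(K)\neq\emptyset$.
Let $w$ be given by Lemma~\ref{lem:split}; then $w\ne s$.
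Put $B'=B\sm N[w]$ if $w\ne t$, and $B'=B$ if $w=t$.

We claim that $B'\in\cP_m^{(6)}$.
This suffices, because it rules out $w=t$ and then shows that $w$ is the required vertex.
Every link of $B'$ avoids $N[s]\cup N[w]$, and its first vertex has a neighbor in $N(s)\sm N[w]$.
So Lemma~\ref{lem:split} gives the following.
\begin{equation}\label{eq:link}
\parbox{0.85\textwidth}{Every link of $B'$ that starts in $K$ lies in an anchored $(s,w)$-piece of $H$ that is a proper subset of $K$.}
\end{equation}
A subset of $B'$ with no link starting in $K$ belongs to $\cP_m$, since $|F\sm K|<|F|/2<2^m$.
We may thus assume that $B'$ has a link starting in $K$.

\medskip
\noindent\textbf{Case 1: $t\notin N[w]$.}
Each link of $B'$ extends to $t$ through a vertex of $B'\cap N(t)$.
Hence all links of $B'$ lie in the $(s,w)$-piece $K'$ that contains $t$.
By~\eqref{eq:link}, this piece is anchored and is a proper subset of $K$.
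The choice of $K$ gives $|F(B')|\le|F\cap K'|\le|F|/2<2^m$, so $B'\in\cP_m$.

\medskip
\noindent\textbf{Case 2: $t\in N[w]$.}
For $D\subseteq B'$, let $\kappa(D)$ be the largest number of pairwise anticomplete links of $D$ starting in $K$.
We have $\kappa(B')\le6$, and $D\in\cP_m$ whenever $\kappa(D)=0$.
By~\ref{B2} and induction on $\kappa$, it suffices to show that every $D$ with $\kappa(D)\ge1$ has a vertex $v$ with $\kappa(D\sm N[v])<\kappa(D)$.

Take a link of $D$ starting in $K$, and let $L$ be the component of $D\sm(N[s]\cup N[t])$ containing it.
Let $K'$ be the piece given by~\eqref{eq:link} for this link.
As $L$ avoids $N[s]\cup N[w]$, we have $L\subseteq K'$.
Let $R'$ be an $s$--$w$ path that anchors $K'$ in $H$, and put $M=N[L]\cap D$.
Then $M\subseteq N[K']$.

If $w=t$, put $R=R'$.
Otherwise $w$ is adjacent to $t$, and $D$ is anticomplete to $w$.
In that case the link has a neighbor in $D\cap N(t)$, and this neighbor belongs to $K'$.
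Hence $t\in N(K')$, so $t$ is anticomplete to the interior of $R'$, and we let $R$ be $R'$ followed by the edge $wt$.
In both cases, $R$ is an induced $s$--$t$ path and $R^*$ is anticomplete to $M$.
Thus $L$ is an anchored $(s,t)$-piece of $G[M\cup R]$.

Apply Lemma~\ref{lem:split} to $L$ in this graph, obtaining $v\in M\subseteq D$.
Suppose that some link of $D\sm N[v]$ lies in $L$.
The component of $L\sm N[v]$ containing it has a neighbor in $N(s)\sm N[v]$, and so is an $(s,v)$-piece of $G[M\cup R]$.
But it also has a neighbor in $(M\cap N(t))\sm N[v]$, and this vertex is not adjacent to $s$, a contradiction.
Hence every link of $D\sm N[v]$ lies in a different component of $D\sm(N[s]\cup N[t])$, and is anticomplete to $L$.
Since $L$ contains a link of $D$ starting in $K$, we obtain $\kappa(D\sm N[v])<\kappa(D)$.
\end{proof}

\section{The logarithmic bound}\label{sec:depth}

Let $\cR$ be the hereditary family of subsets of $V(G)$ all of whose components have at most $9n/10$ vertices.
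We shall prove that $V(G)\in\cR^{(k)}$ for some $k=O(\log n)$.

\subsection{Splitters and probes}

A \textit{splitter} of a set $A\subseteq V(G)$ is a vertex $s\in V(G)\sm A$ such that every component of $A\sm N[s]$ has at most $3n/4$ vertices.
A \textit{probe} in $A$ is either one vertex of $A$, or a family of seven pairwise anticomplete induced paths in $A$.
A vertex \textit{hits} a probe if it is adjacent to the one vertex, or touches all seven paths, respectively.

\begin{lemma}\label{lem:probe}
There are absolute constants $c\in\mathbb N$ and $\rho>0$ with the following property.
If $A\subseteq V(G)$ and $A\notin\cR^{(c\ell)}$, then for every set $S$ of splitters of $A$, some probe in $A$ is hit by at least $\rho|S|$ members of $S$.
\end{lemma}

\begin{proof}
Let $\eta=20^{-9}$, let $b=b(\eta)$ be the integer from Corollary~\ref{cor:tiny}, and put $c=7b^2$.
Choose $X\subseteq A$ with $|X|\le b$ such that the components of $A\sm N[X]$ have at most $\eta n$ vertices each.
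We call these components \textit{cells}.

Call two distinct vertices $p,p'\in X$ \textit{tied} if their distance in $A$ is at most three, or if $A$ has seven pairwise anticomplete $(p,p')$-links.
A \textit{cluster} is a component of the graph on $X$ whose edges are the tied pairs.
The \textit{zone} of a cluster $Y$ is the union of $A\cap N[Y]$ and all cells with a neighbor in $A\cap N[Y]$.

Let $\cQ$ be the family of subsets of $A$ that have no $(p,p')$-link for any pair $p,p'$ that is not tied.
By Lemma~\ref{lem:pair} and~\ref{B3}, we have $A\in\cQ^{(c\ell)}$.
A component of a member of $\cQ$ meets $N[Y]$ for at most one cluster $Y$, so it lies in one zone or in one cell.
If all zones had at most $9n/10$ vertices, we would have $\cQ\subseteq\cR$ and $A\in\cR^{(c\ell)}$.
Hence some cluster $Y$ has a zone $Z$ with $|Z|>9n/10$.

We now form a list $\cL$ of probes.
It includes every vertex of $Y$.
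For each tied pair in $Y$ at distance at most three, it includes the vertices of a shortest path in $A$ between them.
For each other tied pair $p,p'$ in $Y$, it includes a family of seven pairwise anticomplete $(p,p')$-links, and also the at most fourteen vertices needed to join these links to $p$ and $p'$.
Then $|\cL|\le16b^2$.

For $x\in Z$, define a vertex $a(x)\in A\cap N[Y]$ and a set $Q(x)$ as follows.
If $x\in N[Y]$, put $a(x)=x$ and $Q(x)=\emptyset$.
Otherwise, let $Q(x)$ be an induced path in the cell of $x$, from $x$ to a vertex with a neighbor $a(x)\in A\cap N[Y]$.

Choose a random probe by one of the following three rules, each used with probability $1/3$.
\begin{enumerate}[label=(\roman*)]
\item Take a uniformly random member of $\cL$.
\item Take $a(x)$ for a uniformly random $x\in Z$.
\item Choose $x_1,\dots,x_7\in Z$ uniformly and independently. If they lie in seven different cells, take $\{Q(x_1),\dots,Q(x_7)\}$; otherwise take an arbitrary probe.
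\end{enumerate}

Let $s$ be a splitter of $A$.
If $s$ hits a member of $\cL$, then it hits the probe from (i) with probability at least $1/(16b^2)$.
Suppose that it hits no member of $\cL$.
Then each tied pair in $Y$ is joined by a path in $A\sm N[s]$, so $Y$ lies in one component $B$ of $A\sm N[s]$.
Since $|B|\le3n/4$, more than $3n/20$ vertices $x\in Z$ lie outside $B$.
For each of them, $s$ is adjacent to $a(x)$ or touches $Q(x)$.
Therefore one of these two events has probability at least $1/20$ for a uniformly random $x\in Z$.

In the first case, $s$ hits the probe from (ii) with probability at least $1/20$.
In the second, the probability that $s$ touches all of $Q(x_1),\dots,Q(x_7)$ is at least $20^{-7}$, while the probability that two of the $x_i$ lie in a common cell is at most $\binom72\cdot2\eta<20^{-7}/2$.
So $s$ hits the probe from (iii) with probability at least $20^{-7}/2$.

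Thus every splitter hits the random probe with probability at least
\[
\rho=\frac13\min\left\{\frac1{16b^2},\ \frac{20^{-7}}2\right\},
\]
and the lemma follows by averaging over $S$.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $P_1,\dots,P_7$ be pairwise anticomplete induced paths.
Let $S$ be a set of at least nine vertices outside these paths, each of which touches all seven of them.
Then there is a theta with both ends in $S$, whose legs are subpaths of three of the $P_i$, such that at least $|S|/12000$ other vertices of $S$ are nonadjacent to both ends and touch all three legs.
\end{lemma}

\begin{proof}
Order the vertices along each $P_i$.
For distinct $a,t\in S$, take the shortest initial segment of $P_i$ touched by both $a$ and $t$.
Let $P_i[a,t]$ be the shortest final segment of this initial segment that is still touched by both.
Each of $a,t$ has exactly one neighbor in $P_i[a,t]$, and these neighbors are its two ends, which may coincide.

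Consider three vertices of $S$ and a path $P_i$.
Let $t$ be one of the three whose first neighbor $q$ on $P_i$ comes latest.
Of the other two, let $a$ be one whose last neighbor at or before $q$ comes earliest.
The third vertex then touches $P_i[a,t]$.
Since there are seven paths, every triple in $S$ can thus be labeled $a,t,s$ so that $s$ touches $P_i[a,t]$ for three values of $i$.

Put $m=|S|$.
The graph $G$ is $K_4$-free, so by~\ref{L4} and averaging, at least $\binom m3/\binom93$ triples in $S$ are stable.
There are $\binom73\binom m2$ choices of a pair $\{a,t\}$ and three values of $i$.
Hence one such choice arises from at least
\[
\frac{\binom m3}{84\cdot35\binom m2}=\frac{m-2}{8820}\ge\frac m{12000}
\]
stable triples.
The vertices $a,t$ and the three paths $P_i[a,t]$ form the required theta.
\end{proof}

\subsection{Counting the leaves}

\begin{theorem}\label{thm:depth}
There is an absolute constant $c'$ such that $V(G)\in\cR^{(c'\ell)}$.
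\end{theorem}

\begin{proof}
Let $c,\rho$ be as in Lemma~\ref{lem:probe}, and put $\gamma=\rho/12000$ and $d=\lceil12\ell/\gamma\rceil$.
We show that $V(G)\in\cR^{(c\ell+d+1)}$.
Suppose not.

Call a nonempty set $A$ \textit{$j$-critical} if $A\sm N[v]\notin\cR^{(j)}$ for every $v\in A$.
By definition, a set outside $\cR^{(j+1)}$ has a $j$-critical subset.
By heredity, a $j$-critical set does not belong to $\cR^{(j)}$.

We label the nodes of a complete binary tree of depth $d$ so that each node $u$ at depth $i$ receives a $(c\ell+d-i)$-critical set $A_u$.
Our assumption provides a label for the root.
Given $A_u$ at depth $i<d$, Theorem~\ref{thm:two-stars} gives $y_0,y_1\in A_u$ such that all components of $A_u\sm(N[y_0]\cup N[y_1])$ have at most $3n/4$ vertices.
For $e\in\{0,1\}$, label the child $ue$ with a $(c\ell+d-i-1)$-critical set
\[
A_{ue}\subseteq A_u\sm N[y_e].
\]
Since $A_{ue}\sm N[y_{1-e}]\in\cR$, criticality gives $y_{1-e}\notin A_{ue}$.
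Consequently, $y_{1-e}$ is a splitter of every subset of $A_{ue}$, and is anticomplete to the label of the other child of $u$.

Fix a leaf $\lambda$.
For $0\le i<d$, if the path from the root to $\lambda$ passes from $u$ to $ue$ at depth $i$, let $s_i(\lambda)$ be the vertex $y_{1-e}$ chosen at $u$.
It lies in $A_u\sm A_{ue}$.
Hence $s_0(\lambda),\dots,s_{d-1}(\lambda)$ are distinct splitters of $A_\lambda$.
As $A_\lambda\notin\cR^{(c\ell)}$, Lemma~\ref{lem:probe} gives a probe in $A_\lambda$ hit by at least $\rho d\ge9$ of them.
We assign to $\lambda$ a \textit{certificate} and a set $J(\lambda)$ of at least $\gamma d$ indices.
\begin{itemize}
\item If the probe is a vertex $v$, the certificate is $v$, and $J(\lambda)$ consists of the indices $i$ for which $s_i(\lambda)$ is adjacent to $v$.
\item Otherwise, apply Lemma~\ref{lem:extract} to the probe and the vertices $s_i(\lambda)$ that hit it. The certificate is the signature of the resulting theta, whose legs lie in $A_\lambda$. The set $J(\lambda)$ consists of the indices $i$ for which $s_i(\lambda)$ is different from and nonadjacent to both ends, and touches all three legs.
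\end{itemize}

\begin{claim}\label{clm:diverge}
If two distinct leaves $\lambda,\lambda'$ have the same certificate and their last common ancestor has depth $i$, then $i\notin J(\lambda)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:diverge}]
Suppose that $i\in J(\lambda)$, and put $s=s_i(\lambda)$.
Then $s\notin A_\lambda$, and $s$ is anticomplete to $A_{\lambda'}$.
If the certificate is a vertex, then it belongs to $A_{\lambda'}$ and is adjacent to $s$, a contradiction.
Otherwise, the thetas of $\lambda$ and $\lambda'$ have the same signature.
The vertex $s$ lies outside both, is nonadjacent to their ends, touches all legs of the first, and touches no leg of the second.
This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

Let $\Lambda$ be the set of leaves with a given certificate, and assume that $\Lambda\ne\emptyset$.
Walk down from the root, always moving to a child whose subtree meets $\Lambda$, and tossing a fair coin when both children qualify.
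By Claim~\ref{clm:diverge}, at most $(1-\gamma)d$ coins are tossed on the way to any $\lambda\in\Lambda$.
So each such leaf is reached with probability at least $2^{-(1-\gamma)d}$, which gives $|\Lambda|\le2^{(1-\gamma)d}$.

There are at most $n+n^{11}<2^{12\ell}\le2^{\gamma d}$ certificates.
The tree therefore has fewer than $2^d$ leaves, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Weights are integers and may be negative.
For a set $A$ of vertices, $\alpha(A)$ denotes the largest weight of a stable subset of $A$, the empty set included.
It suffices to compute $\alpha(V(G))$, because an optimal set can then be recovered by $n$ further computations on induced subgraphs.

\begin{lemma}\label{lem:core}
MWSS can be solved in time $n^{O(\log^2n)}$ for $n$-vertex graphs in $\cC$.
\end{lemma}

\begin{proof}
Let $G\in\cC$ have weight function $\omega$, and define $\cR$ as in Section~\ref{sec:depth}.
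Since $\cR^{(j)}$ is hereditary, a set $A$ belongs to $\cR^{(j+1)}$ if and only if it has an ordering $v_1,\dots,v_r$ with
\[
A_i:=\{v_i,\dots,v_r\}\sm N[v_i]\in\cR^{(j)}\qquad(1\le i\le r).
\]
Such an ordering can be built greedily, using at most $n^2$ membership tests for $\cR^{(j)}$.
Thus we can test membership in $\cR^{(j)}$, and find the ordering, in time $n^{2j+O(1)}$.
Considering the first vertex of a stable set in the ordering gives
\[
\alpha(A)=\max\Bigl\{0,\ \max_{1\le i\le r}\bigl(\omega(v_i)+\alpha(A_i)\bigr)\Bigr\}.
\]

By Theorem~\ref{thm:depth}, repeated use of this formula reduces the computation of $\alpha(V(G))$, in time $n^{O(\log n)}$, to that of $\alpha(B)$ for $n^{O(\log n)}$ sets $B\in\cR$.
Every component of such a set is a graph in $\cC$ with at most $9n/10$ vertices, and we treat it recursively.
The recursion has depth $O(\log n)$, so the total time is $n^{O(\log^2n)}$.
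\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $G$ be an $\ISK$-free graph with $n$ vertices.
Its cliques have at most three vertices.
Hence a clique cutset or a proper $2$-cutset can be found in polynomial time, if one exists, by examining the components left by each set of at most three vertices.
We apply two reductions for as long as possible.

\medskip
\noindent\textbf{Clique cutsets} (compare~\cite{Tarjan}).
Let $K$ be a clique cutset, and partition $V(G)\sm K$ into nonempty anticomplete sets $X,Y$ with $|X|\le|Y|$.
Compute $\alpha(X)$, and $\alpha(X\sm N(v))$ for each $v\in K$, recursively.
Delete $X$, and add $\alpha(X\sm N(v))-\alpha(X)$ to the weight of each $v\in K$.
A stable set contains at most one vertex of $K$, so the optimum decreases by exactly $\alpha(X)$.

\medskip
\noindent\textbf{Proper $2$-cutsets.}
Suppose that $G$ has no clique cutset, and let $\{a,b\}$ be a proper $2$-cutset with sides $X,Y$, where $|X|\le|Y|$.
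Compute $f(Z)=\alpha(X\sm N(Z))$ recursively for the four sets $Z\subseteq\{a,b\}$, and put
\[
\delta=f(\emptyset)+f(\{a,b\})-f(\{a\})-f(\{b\}).
\]
If $\delta\ge0$, replace $X$ by the interior of a new $a$--$b$ path of length two, whose internal vertex has weight $\delta$.
If $\delta<0$, use a path of length three whose internal vertices both have weight $-\delta$.
Define $f'$ as $f$ was defined, with the new interior in place of $X$.
In both cases $f'(\emptyset)+f'(\{a,b\})-f'(\{a\})-f'(\{b\})=\delta$.
Hence there are integers $\beta,\beta_a,\beta_b$ with
\[
f(Z)-f'(Z)=\beta+\sum_{v\in Z}\beta_v\qquad(Z\subseteq\{a,b\}).
\]
After we add $\beta_a$ and $\beta_b$ to the weights of $a$ and $b$, the new optimum is the old one minus $\beta$.

Since $G$ has no clique cutset, every component of $X$ has neighbors at both $a$ and $b$.
So $G$ has an induced $a$--$b$ path with interior in $X$.
An $\ISK$ in the new graph would use all or none of the interior of the new path.
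Substituting the old path for the new one where necessary would then give an $\ISK$ in $G$.
Thus the new graph is $\ISK$-free.
Also, $G[X\cup\{a,b\}]$ is connected and is not an $a$--$b$ path, and every vertex of $X$ has degree at least two in it.
It follows that $|X|\ge2$ and that this subgraph has at least four edges.
The reduction therefore lowers the number of edges and does not raise the number of vertices.

\medskip
After at most $n^2$ reductions we reach a graph with neither kind of cutset.
If it is a line graph, we use~\ref{L3}.
If it is complete multipartite, or becomes a forest when four vertices are deleted, then MWSS is easily solved in polynomial time.
Otherwise it belongs to $\cC$ by~\ref{L1} and~\ref{L2}, and we use Lemma~\ref{lem:core}.

Each reduction makes at most four recursive calls, on $\ISK$-free graphs with at most $n/2$ vertices.
It multiplies the sum of the absolute values of the weights by at most a constant, so all numbers have polynomial length.
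The running time satisfies
\[
T(n)\le4n^2\,T(n/2)+n^{O(\log^2n)},
\]
and hence $T(n)=n^{O(\log^2n)}$.
\end{proof}

\section{Large treewidth in the core class}\label{sec:treewidth}

The following construction is a variant of the one due to Pohoata~\cite{Pohoata} and Davies~\cite{Davies}.
Each of their edges to a path is replaced here by four edges.

\begin{proof}[\bf Proof of Theorem~\ref{thm:treewidth}]
Take $m$ disjoint paths with $4gm$ vertices each.
On each path, mark $4m$ vertices at mutual distance at least $g$, and divide them in order into $m$ \textit{blocks} of four.
Add a stable set $\{x_1,\dots,x_m\}$ of \textit{hubs}, where $x_i$ is adjacent to the vertices of the $i$th block of every path.
The resulting graph has $O(gm^2)$ vertices and girth at least $g$.
In particular, it contains no prism and no $K_{3,3}$.
Contracting the paths gives $K_{m,m}$, so its treewidth is at least $m$.

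Suppose that it contains an $\ISK$, say $F$.
Let $Q$ be a component of $F\sm\{x_1,\dots,x_m\}$, which is a subpath of one of the $m$ paths.
Since $F$ has maximum degree three, $Q$ does not contain a whole block of a hub in $F$.

Suppose that some hub $x\in F$ has two neighbors in $Q$.
Then an end $u$ of $Q$ lies between the outermost vertices of the corresponding block.
As $F$ has minimum degree two, $u$ is adjacent to $x$.
Let $u'$ be the next neighbor of $x$ along $Q$.
The cycle formed by $x$ and the subpath from $u$ to $u'$ has at most two vertices of degree three in $F$.
This is impossible in a subdivision of $K_4$.

Hence every hub in $F$ has at most one neighbor in $Q$.
Moreover, if $x_i,x_k\in F$ both touch $Q$ and $i<j<k$, then $Q$ contains a whole block of $x_j$, so $x_j\notin F$.
Thus $Q$ is the interior of a path of $F$ between two hubs that are consecutive among the hubs of $F$, and all its vertices have degree two in $F$.
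It follows that $F$ is a subdivision of a multigraph whose underlying simple graph is a path.
Such a graph has no $K_4$ minor, a contradiction.
\end{proof}

\end{document}
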